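\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{intro}{Theorem}[section]
\newtheorem{cintro}[intro]{Corollary}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\q}{\mathfrak q}
\newcommand{\qq}{\mathfrak Q}
\newcommand{\hh}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cK}{\mathcal K}
\newcommand{\cI}{\mathcal I}
\newcommand{\cY}{\mathcal Y}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lessapprox}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\disc}{\operatorname{disc}}

\begin{document}
\title{Diophantine approximation on rational quadrics\\ without monotonicity}
\author{Claude}
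\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We prove Khintchine and Jarn\'{\i}k type theorems on every non-degenerate rational quadric $\q=1$ in $\R^n$, $n\geq3$, for an arbitrary approximating function. Neither monotonicity nor a rate of decay is assumed, and all Hausdorff measures $\hh^s$ with $0<s\leq n-1$ are treated. For $n=2$ the Jarn\'{\i}k type statement is false.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper determines the size of the set of simultaneously $\psi$-approximable vectors on a rational quadric, for an arbitrary function $\psi$. Dru\c tu \cite{Dr} computed the Hausdorff dimension of this set when $\psi$ is decreasing and $q\psi(q)\to0$. We remove both hypotheses and give criteria for its Hausdorff and Lebesgue measures. The method is to study one denominator at a time. The rational points of a given denominator near the quadric are equidistributed, and close pairs of such points can be counted by means of ternary quadratic forms. Together these facts give measures of bounded energy on the approximating sets.

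\subsection{Well approximable vectors in $\R^n$}

Let $\|\cdot\|$ be the max-norm and $\|\cdot\|_1$ the $\ell^1$-norm. For $M\subset\R^n$ and any function $\psi:\N\to[0,\infty)$ put
$$
\cS_\psi(M)=\{x\in M\;;\;\|qx-p\|\leq\psi(q)\text{ for infinitely many }(p,q)\in\Z^n\times\N,\ \gcd(p,q)=1\}.
$$
When $\psi$ is decreasing, dropping the coprimality condition only adds rational points.

The theorems of Khintchine and Jarn\'{\i}k give the measure of $\cS_\psi(\R^n)$ for decreasing $\psi$. Gallagher \cite{Ga} showed that for $n\geq2$ monotonicity is superfluous: the set is null or conull according as $\sum\psi(q)^n$ converges or diverges. The mass transference principle \cite{BV} extends this to Hausdorff measures.

\subsection{Known results on manifolds and on quadrics}

For decreasing $\psi$ the theory on manifolds is well developed. Khintchine's theorem holds on planar curves \cite{BDV,VV} and on all non-degenerate manifolds \cite{Be,BY,BD}. On analytic hypersurfaces of non-vanishing curvature, the results of Beresnevich \cite{Be} and Huang \cite{Hu1} show that for $s>\frac{n-1}2$ the measure $\hh^s$ is governed by the series $\sum q^{n-1-s}\psi(q)^{s+1}$.

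On a rational quadric, if $q\psi(q)\to0$ then the approximants eventually lie on the quadric \cite{Dr}. Such intrinsic approximation was studied by Kleinbock and Merrill \cite{KM} on spheres, and by Fishman, Kleinbock, Merrill and Simmons \cite{FKMS} on all quadrics. They prove Khintchine and Jarn\'{\i}k type theorems under monotonicity assumptions. For the exceptional quadric $x_0x_3=x_1x_2$, the convergence and divergence conditions for Hausdorff measure in \cite{FKMS} do not match.

Without monotonicity, convergence results follow from counts with a fixed denominator; see \cite{BVVZ}, and \cite{Hu2,GK} for the parabola. We know of no earlier sharp divergence criterion without monotonicity on a curved manifold.

\subsection{Arbitrary approximating functions on rational quadrics}

Let $\q$ be a non-degenerate rational quadratic form on $\R^n$ which is not negative definite, and let $\qq=\{\q=1\}$. The first result is Gallagher's theorem on $\qq$. Its new part is the case of divergence.

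\begin{intro}\label{T1}
Let $n\geq3$ and let $\psi:\N\to[0,\infty)$ be any function. Then $\cS_\psi(\qq)$ has measure zero in $\qq$ if $\sum\psi(q)^n<\infty$, and full measure if $\sum\psi(q)^n=\infty$.
\end{intro}

For Hausdorff measures the series must reflect the arithmetic of each denominator. Fix $C_0$ such that the cube $\|x\|<C_0$ meets $\qq$, and put
$$
\mathcal N(q,t)=\#\{p\in\Z^n\;;\;\gcd(p,q)=1,\ \|p\|\leq C_0q,\ |\q(p)-q^2|\leq t\},
$$
$$
\Sigma_s(\kappa)=\sum_{q\geq1}\mathcal N\big(q,\kappa q\psi(q)\big)\Big(\frac{\psi(q)}q\Big)^s .
$$

\begin{intro}\label{T2}
Let $n\geq3$, let $\psi:\N\to[0,\infty)$ be any function, and let $0<s<n-1$ and $\kappa>0$.
\begin{itemize}
\item[(1)] If $\Sigma_s(\kappa)<\infty$, then $\hh^s\big(\cS_\psi(\qq)\cap\{\|\nabla\q\|_1<\kappa\}\big)=0$.
\item[(2)] If $\Sigma_s(\kappa)=\infty$, then $\hh^s(\cS_\psi(\qq)\cap U)=\infty$ for every non-empty open subset $U$ of $\qq\cap\{\|\nabla\q\|_1>\kappa\}$.
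\end{itemize}
\end{intro}

The series increases with $\kappa$. So the theorem describes $\cS_\psi(\qq)$ away from at most one level set of $\|\nabla\q\|_1$. When the convergence does not depend on $\kappa$, it is a zero-infinity law.

\begin{cintro}\label{C}
Let $n\geq3$ and $0<s<n-1$.
\begin{itemize}
\item[(1)] If $q\psi(q)\to0$, then $\hh^s(\cS_\psi(\qq))$ is $0$ or $\infty$ according as $\sum\mathcal N(q,0)(\psi(q)/q)^s$ converges or diverges.
\item[(2)] Suppose that $q\psi(q)$ has no limit point in $(0,\infty)$. Let $\mathcal D$ be the set of $q$ such that $q\psi(q)\geq1$ or $q$ is the denominator of a point of $\qq\cap\Q^n$. Put
$$
\Sigma^*_t=\sum_{q\in\mathcal D}q^{n-2}\big(1+q\psi(q)\big)\Big(\frac{\psi(q)}q\Big)^t .
$$
Then $\dim_H\cS_\psi(\qq)=\min\big(n-1,\inf\{t>0\;;\;\Sigma_t^*<\infty\}\big)$, with the convention $\dim_H\emptyset=0$. If $n\geq5$, then $\hh^s(\cS_\psi(\qq))$ is $0$ or $\infty$ according as $\Sigma_s^*$ converges or diverges.
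\end{itemize}
\end{cintro}

Part (1) treats the range of the main theorem of \cite{Dr}, without monotonicity. It includes the exceptional quadric, and so closes the gap in \cite{FKMS} for $\hh^s$ in this range. Two examples show that the form of Theorem \ref{T2} is forced.

\smallskip
\noindent\emph{The parameter $\kappa$ is needed.} Let $n\geq5$ and $\q=3\sum x_i^2$. Take $\psi(q)=a/q$ if $3\nmid q$, and $\psi(q)=0$ otherwise. For $3\nmid q$ we have $|\q(p)-q^2|\geq1$, with equality for $\asymp q^{n-2}$ primitive $p$. Hence for $s\leq\frac{n-1}2$ the series $\Sigma_s(\kappa)$ diverges exactly when $\kappa\geq1/a$. For suitable $a$, both regions in Theorem \ref{T2} are non-empty.

\smallskip
\noindent\emph{The theorem fails for $n=2$.} By Hecke's equidistribution theorem for Gaussian primes, there is a set of primes $q=a^2+b^2$ along which $b/a\to0$ and $\sum1/q=\infty$. Put $\psi(q)=q^{-2}$ on this set and $\psi=0$ elsewhere. On the unit circle $\Sigma_{1/3}(\kappa)=\infty$ for every $\kappa$. But the points of denominator $q$ tend to $(\pm1,0)$ and $(0,\pm1)$, so $\cS_\psi$ has at most four points.

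\medskip
\noindent\textit{Outline of proof.} We build densities supported on the approximating sets, which converge weakly to the uniform density and have bounded $s$-energy (bounded $L^2$-norm for Theorem \ref{T1}). Weak convergence, and the energy at large distances, come from equidistribution. At small distances we must count close pairs of rational points with two given denominators. For $s<n-2$ the divisor bound suffices. For larger $s$ we fix all but three coordinates and count pairs of vectors by their Gram matrix, using Linnik's basic lemma. The possible Gram matrices are the integer points of a parallelepiped, and we show that for most pairs of denominators this parallelepiped is well shaped. A sieve then gives a bound with no logarithmic loss, as Theorem \ref{T1} requires.

Several of the ideas are borrowed. Energy criteria for lim-sup sets were developed by Persson and Reeve \cite{PR}, and equidistribution is used in place of a zero-one law in \cite{BHV}. Linnik's lemma was combined with a sieve bound in \cite{BRS}, to count close pairs on a single sphere. Our sieve argument is that of Erd\H os and Shiu \cite{Sh}.

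\subsection{Open questions}

We do not know whether Theorem \ref{T1} holds for $n=2$. We also do not treat general dimension functions. For those, the problem contains a Duffin--Schaeffer problem for intrinsic approximation with respect to Lebesgue measure.

\subsection{Organization of the paper}

Section \ref{Pr} contains the energy criterion and the equidistribution results. Section \ref{Ter} deals with ternary forms. Close pairs are counted in Section \ref{Pairs}, and the theorems are proved in Section \ref{Proofs}.

\section{Preliminaries}\label{Pr}

\subsection{Notation and conventions}

Put $d=n-1$ and $r_q=\psi(q)/q$. Fix $m\in\N$ such that $F=m\q$ has an integral Gram matrix. Let $\lambda$ be the measure on $\qq$ invariant under the orthogonal group. If $F(p)>0$, put $\hat p=p\sqrt{m/F(p)}\in\qq$. The letter $\ell$ denotes a prime, $\tau$ is the divisor function, and $c$ is a positive constant which may change from line to line.

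For a ternary form $F$, an integer $N\neq0$ is \emph{split} if $-N\det F$ is a square. When $F(p)=N$, this means that $p^\perp$ contains a non-zero rational isotropic vector.

We use three standard facts.
\begin{itemize}
\item[(F1)] A non-degenerate integral binary form with coefficients of size $Q^{O(1)}$ represents a given non-zero integer at most $Q^{o(1)}$ times in a box of size $Q^{O(1)}$.
\item[(F2)] If a symmetric convex planar region contains two independent points of a lattice, then it contains $\ll\text{area}/\text{covolume}$ lattice points.
\item[(F3)] Let $\cK\subset\R^3$ be a symmetric convex body with polar body $\cK^*$. Every translate of $\cK$ contains $\ll\vol(\cK)\,\#(\cK^*\cap\Z^3)$ integer points, by Poisson summation. If $t\cK^*\cap\Z^3=\{0\}$, then $O(1/t)\cK$ contains three independent integer points, by Mahler's transference theorem.
\end{itemize}

\subsection{A criterion for lim-sup sets}

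Write $I_s(g)=\iint|x-y|^{-s}g(x)g(y)\,d\lambda(x)\,d\lambda(y)$.

\begin{lemma}\label{crit}
Let $U\subset\qq$ be non-empty, open and relatively compact. Let $g_j\geq0$ be continuous compactly supported functions on $\qq$ such that $\int wg_j\,d\lambda\to\int w\,d\lambda$ for all $w\in C_c^\infty(U)$. Let $W$ be the set of points which lie in the support of infinitely many $g_j$.
\begin{itemize}
\item[(i)] If $(g_j)$ is bounded in $L^2(U)$, then $\lambda(U\setminus W)=0$.
\item[(ii)] If $0<s<d$ and $I_s(g_j)$ is bounded, then $\hh^s(W\cap U)=\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We have $g_j\to1$ weakly in $L^2(U)$. If $E\subset U$ misses the supports of all $g_j$ with $j\geq k$, then $\lambda(E)=\lim\int_Eg_j\,d\lambda=0$.

(ii) Up to a constant, $I_s(g)=\int_{\R^n}|\widehat{g\lambda}(\xi)|^2|\xi|^{s-n}d\xi$, so $I_s^{1/2}$ is a Hilbert norm. Let $h\geq0$ be in $C_c(U)$. The functions $hg_j$ are bounded in this norm, and the Fourier transforms of $hg_j\lambda$ converge boundedly to that of $h\lambda$. So $hg_j\to h$ weakly. By Mazur's lemma, for every $k$ some finite convex combination of the $hg_j$, $j\geq k$, has energy and integral as close as we like to those of $h$.

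Iterating, we get $h_k\in C_c(U)$ with $h_k\geq0$, with bounded energies, and with integrals between two positive constants. Their supports are nested, and $\operatorname{supp}h_k\subset\bigcup_{j\geq k}\operatorname{supp}g_j$. A weak limit of $h_k\lambda$ is a non-zero measure of finite $s$-energy on a compact subset of $W\cap U$. A set carrying such a measure has infinite $\hh^s$-measure \cite[Theorem 8.7]{Ma}.
\end{proof}

\subsection{Equidistribution results}

Let $\cP_N$ be the set of primitive $p\in\Z^n$ with $F(p)=N$.

\begin{proposition}\label{equi}
Let $n\geq3$. There are $c\in(0,\frac12)$, numbers $R(N)\geq0$ and subsets $\cP'_N\subset\cP_N$, for $N\geq1$, with the following properties. Let $K\subset\qq$ be compact.
\begin{itemize}
\item[(a)] If $\cP_N=\emptyset$ then $R(N)=0$. Otherwise $R(N)=N^{n/2-1+o(1)}$, and $R(N)\asymp N^{n/2-1}$ if $n\geq5$. Moreover $\#\{p\in\cP_N\;;\;\hat p\in K\}\ll_KR(N)$.
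\item[(b)] There is $A=A(K)$ such that, for smooth $w$ supported in $K$,
$$\sum_{p\in\cP'_N}w(\hat p)=R(N)\int w\,d\lambda+O_K\big(\|w\|_{C^A}N^{n/2-1-c}\big).$$
\item[(c)] $\cP_N\neq\emptyset$ for all $N$ in some infinite arithmetic progression, outside finitely many square classes.
\item[(d)] $\cP'_N=\cP_N$ unless $n=3$ and $N$ is split. In that case, every non-zero integral isotropic vector orthogonal to an element of $\cP_N'$ has norm $\gg N^{1/5}$.
\end{itemize}
\end{proposition}

This is a repackaging of known results; for the split case compare \cite{OS}. For $n=3$ we need Duke's theorem with a power saving, in adelic form. Let $G=SO(F)$, which is the projective unit group of a quaternion algebra. Let $K_f=\prod_\ell G(\Z_\ell)$, and let $H\subset G(\R)$ be the stabilizer of a fixed point $x_0\in\qq$.

\begin{theorem}[\cite{Du,DSP,CU,MV}]\label{duke}
There is $c>0$ with the following property. Let $\cY=\mathbf T(\Q)\backslash\mathbf T(\A)g$, where $\mathbf T\subset G$ is an anisotropic torus and $g_\infty^{-1}\mathbf T(\R)g_\infty=H$, and let $\mu_\cY$ be the invariant probability measure on $\cY$. Then $\vol(\cY)=\disc(\cY)^{1/2+o(1)}$. For every smooth, compactly supported, $K_f$-invariant function $\Phi$ on $G(\Q)\backslash G(\A)$,
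$$\mu_\cY(\Phi)=\mu_\cY(\Phi^+)+O_\Phi(\disc(\cY)^{-c}),$$
where $\Phi^+$ is the projection of $\Phi$ to the span of the automorphic characters of $G(\A)$.
\end{theorem}

The definitions and the adelic formulation are in \cite[\S4]{ELMV1}. The rate comes from Waldspurger's formula, the local bounds of \cite{CU} and the subconvex bounds of \cite{MV}; see also \cite[Theorem C.1]{KWY} for the definite case. This theorem is used only in the case $n=3$ of Theorem \ref{T2}.

\begin{proof}[Proof of Proposition \ref{equi}]
We may assume that $N$ is large. By the Banach--Steinhaus theorem, it suffices to prove (b) with an implied constant depending on $w$. When $\cP'_N=\cP_N$, the last claim of (a) follows from the rest of (a) and from (b).

\emph{Case $n\geq4$.} Heath-Brown \cite[Theorem 4]{HB} proves that the sum of $w(\hat p)$ over all integer solutions of $F(p)=N$ equals the Hardy--Littlewood main term plus $O_{w,\eps}(N^{(n-1)/4+\eps})$. M\"obius inversion gives (b) with $R(N)=CN^{n/2-1}\prod_\ell\sigma_\ell(N)$, where $\sigma_\ell(N)$ is the density of primitive $\ell$-adic solutions. For $\ell\nmid2\det F$ this density is positive. It is $1+O(\ell^{-2})$, except that it is $1+O(\ell^{-1})$ when $n=4$ and $\ell\mid N$. For the other primes, Hensel's lemma shows that it depends only on $N$ modulo a fixed power of $\ell$. This gives (a), and also (c), with a progression through a positive primitive value of $F$.

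\emph{Case $n=3$, $N$ not split.} The primitive solutions in $\widehat\Z^3$ form $O(1)$ orbits under $K_f$, by Witt's theorem at the primes $\ell\nmid2\det F$ and Hensel's lemma at the others. Consider an orbit containing some $p_0\in\cP_N$. Let $\mathbf T$ be the stabilizer of $p_0$, and take $g=g_\infty$ with $g_\infty x_0=\hat p_0$. Then $\disc(\cY)\asymp N$.

Choose $\varphi\in C_c^\infty(G(\R))$ with $\int_H\varphi(xh)\,dh=w(xx_0)$, and let $\Phi$ be the sum of the left $G(\Q)$-translates of $\varphi\otimes\mathbf 1_{K_f}$. Unfolding gives
$$\sum_{p\in\cP_N\cap K_fp_0}w(\hat p)=v_\cY\,\mu_\cY(\Phi),\qquad v_\cY\asymp\vol(\cY).$$
Since $\cP_N=-\cP_N$, we may take $w$ even. Only finitely many characters are $K_f$-invariant. The only non-trivial character that can survive integration over $\cY$ is the one attached to $\Q(\sqrt{-N\det F})$. If it does not occur, $\mu_\cY(\Phi^+)=C\int w\,d\lambda$. If it occurs, the integrand is multiplied by a locally constant factor with values $0$ and $2$, equal to $2$ at $\hat p_0$. As $-1$ permutes the components of $\qq$ transitively, the result is then $C\int w\,d\lambda$ or $2C\int w\,d\lambda$. Summing over the orbits gives (a) and (b).

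If $N$ is only known to be primitively represented locally, the Hasse--Minkowski theorem gives a rational solution $p_0$. The same computation applies with $g_f$ chosen so that $g_f^{-1}p_0$ is primitive. Outside finitely many square classes the extra character does not occur, and (c) follows.

\emph{Case $n=3$, $N$ split, $\cP_N\neq\emptyset$.} Now $F$ is a rational multiple of the discriminant on the space of binary quadratic forms, and $\Z^3$ is a sublattice of finite index of the integral forms. So $\cP_N$ is a disjoint union of $O(1)$ non-empty sets of the following kind: the products $e\,uv$, where $e\ll1$ is fixed, $u,v$ are primitive integral linear forms in prescribed classes modulo a fixed $L\geq3$, and $\det(u,v)=h$ with a fixed $h\asymp N^{1/2}$.

Given $u$, write $v=hu^*+ju$ with $\det(u,u^*)=1$. The conditions on $v$ say that $j$ lies in one class modulo $L$ and is prime to the prime factors of $h$ not dividing $L$. These $j$ have density $\varpi\gg1/\log\log h$, with error $O(\tau(h))$ on each interval. As $j$ varies, $uv/h$ moves along a line of the hyperboloid in steps $u^2/h$. So the sum of $w(\hat p)$ over $j$ is
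$$\varpi h|u|^{-2}W(u/|u|)+O_w(\tau(h)),$$
where $W$ is the integral of $w$ along that line.

Let $\cP'_N$ be defined by $h^{1/5}\leq|u|\leq h^{2/5}$. Summing over primitive $u$ in the given class, we get $C\varpi h\log h\int w\,d\lambda+O_w(h^{4/5+\eps})$. This gives (b). The isotropic lines orthogonal to $uv$ are spanned by $u^2$ and $v^2$, and $|v|\geq h/|u|$. This gives (d).

Finally, $\hat p\in K$ implies $|u||v|\ll h$, and by symmetry we may assume $|u|\ll h^{1/2}$. The number of $j$ is $\ll\varpi h|u|^{-2}$ if $|u|^2\leq\varpi h/\tau(h)$, and $\ll h|u|^{-2}$ otherwise. The total is $\ll\varpi h\log h+h\log(\tau(h)/\varpi)\ll\varpi h\log h$. This completes (a).
\end{proof}

Now assume $\psi\leq\frac12$, fix $\kappa>0$, and put
$$\Delta_q=\kappa mq\psi(q),\qquad\cR_q=\{p\in\Z^n\;;\;\gcd(p,q)=1,\ |F(p)-mq^2|\leq\Delta_q\}.$$
For large $q$, the set $\cR_q$ is the disjoint union of the sets $e\cP_N$ with $\gcd(e,q)=1$ and $|e^2N-mq^2|\leq\Delta_q$. Let $\cR_q'$ be the union of the corresponding $e\cP_N'$. Let $M_q$ be the sum of the corresponding $R(N)$, and let $Y_q$ be the largest of these $N$ with $\cP_N\neq\emptyset$. Note that $\|p/q-\hat p\|\ll r_q$ when $p\in\cR_q$ and $\hat p$ is bounded.

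\begin{lemma}\label{window}
There is $\Delta_0$ such that $\cR_q\neq\emptyset$ if $\Delta_q\geq\Delta_0$. If $\cR_q\neq\emptyset$, then $Y_q\asymp q^2$ unless $1\leq\Delta_q<\Delta_0$. Moreover $M_q=(1+\Delta_q)Y_q^{n/2-1}q^{o(1)}$, and for smooth $w$ supported in $K$,
\begin{equation}\label{eqq}
\sum_{p\in\cR'_q}w(\hat p)=M_q\Big(\int w\,d\lambda+O\big(\|w\|_{C^A}Y_q^{-c}q^{o(1)}\big)\Big).
\end{equation}
\end{lemma}

\begin{proof}
There are at most $(1+\Delta_q)q^{o(1)}$ pairs $(e,N)$. If $\Delta_q<1$ then $e^2N=mq^2$, so $e^2\mid m$. Since $\Delta_q\ll q$, each square class has $O(1)$ elements within $\Delta_q$ of $mq^2$. So if $\Delta_q\geq\Delta_0$, part (c) of Proposition \ref{equi} gives $\gg\Delta_q$ pairs $(1,N)$ with $\cP_N\neq\emptyset$. Now sum (a) and (b).
\end{proof}

For larger $\psi$, curvature alone gives equidistribution. Let $\chi\in C_c^\infty(\R^n)$, and put
$$\phi_q^0(x)=\sum_{\gcd(p,q)=1}\chi\Big(\frac{qx-p}{\psi(q)}\Big),\qquad\theta_q=\prod_{\ell\mid q}(1-\ell^{-n})\int\chi .$$

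\begin{lemma}\label{thick}
If $q^{-2/5}\leq\psi(q)\leq\frac12$ and $w$ is smooth and supported in $K$, then
$$\int w\phi^0_q\,d\lambda=\psi(q)^n\Big(\theta_q\int w\,d\lambda+O\big(\|w\|_{C^A}q^{-1/6}\big)\Big).$$
\end{lemma}

\begin{proof}
The Gaussian curvature of $\qq$ does not vanish, so by stationary phase
\begin{equation}\label{decay}
|\widehat{w\lambda}(\xi)|\ll\|w\|_{C^A}(1+|\xi|)^{-d/2}.
\end{equation}
Without the coprimality condition, Poisson summation gives $\psi(q)^n\sum_k\hat\chi(\psi(q)k)\,\widehat{w\lambda}(-qk)$. The terms with $k\neq0$ contribute $O(\|w\|_{C^A}r_q^{d/2})$. M\"obius inversion replaces $(q,\psi(q))$ by $(q/e,\psi(q)/e)$, which does not change $r_q$. It remains to note that $r_q^{d/2}\psi(q)^{-n}\leq q^{-d/2+(d+2)/5}\leq q^{-1/5}$.
\end{proof}

\section{Pairs of vectors in a ternary lattice}\label{Ter}

\subsection{Linnik's basic lemma}

Let $F_3$ be a ternary form with integral Gram matrix of determinant $d_0\neq0$. We identify $T=(N_1,B,N_2)\in\Z^3$ with the binary form $N_1x^2+2Bxy+N_2y^2$. Put $D=N_1N_2-B^2$, and let $f=f(T)$ be the largest integer such that $f^2$ divides $N_1$, $B$ and $N_2$.

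Let $k_0$ be a positive multiple of $2d_0$. For $D\neq0$ define $b(T;k_0)=\prod_{\ell\mid D}b_\ell(T)$, where
$$
b_\ell(T)=1+\Big(\frac{-d_0a}\ell\Big)\ \text{ if }\ell\,\|\,D\text{ and }\ell\nmid k_0,\qquad b_\ell(T)=C_1(v_\ell(D)+1)^2\ \text{ otherwise}.
$$
Here $a$ is any value of $T$ prime to $\ell$, and $C_1$ is a large constant depending on $F_3$. Note that $b(T;k_0)\ll_\eps|D|^\eps$.

The next lemma is essentially classical; see \cite[Proposition 3.4]{ELMV2}. We prove it because we need the exact local factors.

\begin{lemma}\label{linnik}
Let $V'\subset\R^3$ be a compact set on which $F_3\neq0$. Let $q_1,q_2\geq1$, $0<\delta\leq1$ and $D\neq0$. The number of pairs $(p_1,p_2)$ in $\Z^3$ with Gram matrix $T$, with $p_1/q_1\in V'$ and $\|p_1/q_1-p_2/q_2\|\ll\delta$, is
$$\ll\Big(1+\log^+\frac{(q_1q_2\delta)^2}{|D|}\Big)\,f\,b(T;2d_0).$$
\end{lemma}

\begin{proof}
Let $\Gamma$ be the integral orthogonal group of $F_3$. We first count the $\Gamma$-orbits of pairs with Gram matrix $T$. Let $\Lambda$ be $\Z^2$ with the form $T$. The saturation of $\Z p_1+\Z p_2$ in $\Z^3$ is an integral overlattice $\Lambda'$ of $\Lambda$, with Gram matrix $T'$ and determinant $D'$. Complete a basis of $\Lambda'$ to a basis of $\Z^3$, and let $u\in\Z^2/T'\Z^2$ record the inner products with the new vector. Computing the determinant gives
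\begin{equation}\label{glue}
u^{t}\operatorname{adj}(T')\,u\equiv-d_0\pmod{D'} .
\end{equation}
It also shows that $u$ determines the norm of the new vector. So $(\Lambda',u)$ determines the orbit, and we may count such pairs one prime at a time.

If (\ref{glue}) is soluble, the entries of $T'$ have greatest common divisor dividing $d_0$. If $T'=\operatorname{diag}(t_1,t_2)$ over $\Z_\ell$, with $t_1\mid t_2$, then (\ref{glue}) reads $t_2u_1^2+t_1u_2^2\equiv-d_0\pmod{t_1t_2}$. For $\ell\mid D'$ and $\ell\nmid2d_0$ it has $1+(\frac{-d_0t_1}\ell)$ solutions. For $\ell\mid2d_0$ it has $O(1)$ solutions. If $T'$ cannot be diagonalized, then $\ell=2$ and $v_2(D')$ is bounded.

If $\ell^2\nmid D$ then $\Lambda'_\ell=\Lambda_\ell$. In general $\Lambda'_\ell=\ell^{-i}(\Lambda_\ell+\Z_\ell\ell^{-j}x)$, where $0\leq i,j\leq v_\ell(D)$, $x\in\mathbb P^1(\Z/\ell^j)$ and $\ell^{2j}\mid T(x)$. Let $\ell^k$ be the content of the form $T$. Over $\overline\Q_\ell$, the form $T/\ell^k$ is a product of two primitive linear forms, and one of them has valuation at least $j-k/2$ at $x$. This leaves $\ll\ell^{\lfloor k/2\rfloor}\ll\ell^{v_\ell(f)}$ choices of $x$. So there are $\ll f\,b(T;2d_0)$ orbits.

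Now fix one of the pairs and put $x_i=p_i/q_i$. Let $v$ be the component of $x_1-x_2$ orthogonal to $x_1$, so that $|F_3(v)|\asymp|D|/(q_1q_2)^2$. If $\gamma\in\Gamma$ maps this pair to another one, then $\gamma=gh$, where $g$ lies in a fixed compact set, $h$ fixes $x_1$, and $\|hv\|\ll\delta$. The stabilizer of $x_1$ is a copy of $O(2)$ or $O(1,1)$. In the second case, the parameter of $h$ is confined to $O(1)$ intervals of length $\ll1+\log^+(\delta^2/|F_3(v)|)$. In both cases, this number of right translates of a fixed compact set covers all such $\gamma$. Each translate contains $O(1)$ elements of $\Gamma$.
\end{proof}

\subsection{The mean value of the local factors}

\begin{lemma}\label{sieve}
Let $z\geq2$ and $L\geq1$. Let $\mathcal B$ be a translate of a symmetric parallelepiped $\mathcal B_0\subset\R^3$ such that $z^{-7}\mathcal B_0$ contains three independent integer points. Then
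$$\sum_{T\in\mathcal B\cap\Z^3,\ 0<|D|\leq z^L}b(T;k_0)\ll_Lk_0\vol(\mathcal B).$$
\end{lemma}

\begin{proof}
Each residue class modulo $k\leq z^6$ has $(1+O(1/z))\vol(\mathcal B)k^{-3}$ points in $\mathcal B$. In $\Z_\ell^3$, the condition $\ell\mid D$ has measure $1/\ell$, and the condition $\ell^v\mid D$ has measure $\ll\ell^{-v}$.

On the set $v_\ell(D)=v$, the factor $b_\ell$ depends only on $T\bmod\ell^{v+1}$. Let $\gamma_\ell(v)$ be its integral over this set. Then $\gamma_\ell(v)\ll(v+1)^2\ell^{-v}$. For $\ell\nmid k_0$ we have $\gamma_\ell(1)\leq1/\ell$, because multiplying $T$ by a non-residue reverses the Legendre symbol.

The $T$ for which $D$ is divisible by a power $\ell^v>z$ of a prime $\ell\leq z$ form a proportion $\ll z^{-1/2}$. Since $b\ll_Lz^{1/4}$, we may ignore them. For the others, write $|D|$ as a product of powers of increasing primes, and let $a$ be the longest initial product not exceeding $z^2$. If $|D|/a$ has no prime factor $\leq z$, put $u=0$. Otherwise $a>z$, and we define $u\geq1$ by requiring the least prime factor of $|D|/a$ to lie in $(z^{1/(u+1)},z^{1/u}]$.

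Put $y=z^{1/(u+1)}$. All prime factors of $a$ are at most $y^2$, and all those of $|D|/a$ exceed $y$. The latter contribute to $b$ a factor at most $(4C_1)^{L(u+1)}$, which is also $\ll_Lz^{1/8}$. For fixed $u$ and $a$, Selberg's sieve with level $y^2$ bounds the sum of $\prod_{\ell\mid a}b_\ell(T)$ by
$$\ll\vol(\mathcal B)\prod_{\ell^v\|a}\gamma_\ell(v)\prod_{\ell\leq y,\ \ell\nmid a}\Big(1-\frac1\ell\Big).$$

Let $K_1=L\log(4C_1)+1$ and $\sigma=\min(\frac14,K_1u/\log z)$. Then $(a/z)^\sigma\geq1$. Inserting this factor and summing over $a$, we get
$$
\ll\vol(\mathcal B)\,z^{-\sigma}\prod_{\ell\leq y}\Big(1-\frac1\ell\Big)\prod_{\ell\leq y^2}\Big(1+\frac\ell{\ell-1}\sum_{v\geq1}\gamma_\ell(v)\ell^{v\sigma}\Big)\ll_Lk_0\vol(\mathcal B)\,z^{-\sigma},
$$
since $\ell^\sigma\leq e^{2K_1}$ and $\sum_{\ell\leq y^2}(\ell^\sigma-1)/\ell\ll_L1$. When $\sigma<\frac14$, the factor $z^{-\sigma}=e^{-K_1u}$ makes the sum over $u$ converge. The $O(\log z)$ other values of $u$ contribute $\ll_Lk_0\vol(\mathcal B)z^{-1/8}$ each.
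\end{proof}

\section{Counting close pairs of rational points}\label{Pairs}

\subsection{Blocks of denominators}\label{blocks}

After an integral linear substitution and a rescaling, $F$ becomes $\sum a_ix_i^2$ with $a_i\in\Z$. This maps $\Z^n$ injectively to $\Z^n$ and changes distances and $\Delta_q$ by bounded factors. All counts in this section are upper bounds, so we make them in these coordinates. Put $F_j=\sum_{i\leq j}a_ix_i^2$, and write $p=(p',y)$ with $p'\in\Z^3$ and $y\in\Z^{n-3}$. Let $V\subset\R^n$ be a small closed ball, centred on $\qq$, on which $F_1,F_2,F_3$ do not vanish.

Fix $0<s\leq d$, $\alpha\geq1$, $0<\beta\leq1$ and $c_0>0$, and let $\eps$ be small in terms of these. For $s=d$ we use Section \ref{Pr} only through Lemma \ref{thick}, and we redefine $\cR'_q=\cR_q$, $M_q=q^{n-2}\Delta_q$ and $Y_q=q^2$.

A \emph{block} is a set $\cI$ of integers in $(Q^{1-\eps^2},Q]$, with $Q$ large, on which
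$$r_q=q^{-\alpha+O(\eps^2)},\qquad Y_q=q^{2\beta+O(\eps^2)},$$
together with weights $0\leq\omega_q\leq r_q^s$ such that $\sum_{q\in\cI}\omega_qM_q\leq1$. We assume that
\begin{equation}\label{cases}
\begin{gathered}
\text{if }\beta<1,\text{ then }\Delta_q\asymp1\text{ and }s<d-1;\\
\text{if }\alpha\geq2\text{ and }s\geq d-1,\text{ then }(n,s,\alpha)=(3,1,2).
\end{gathered}
\end{equation}

We write $X\la X'$ for $X\ll Q^{C\eps}X'$. The constants $C$ and $c$ in exponents do not depend on $\eps$, while implied constants may. Put
$$Z=Q^\eps,\quad r=Q^{-\alpha},\quad\Psi=Qr,\quad\Delta=\max(1,Q^2r),\quad M=Q^{\beta(n-2)}\Delta .$$
Up to factors $Q^{O(\eps)}$, the numbers $r,\Psi,\Delta,M$ are the sizes of $r_q,\psi(q),1+\Delta_q,M_q$.

Let $\cR_q^*$ be the set of $p\in\cR_q'$ with $p/q\in V$, after removal of the following points.
\begin{itemize}
\item[(P1)] If $\beta<1$: those in $e\cP_N$ with $N<Y_q^{1/2}$.
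\item[(P2)] If $s\geq d-1$ and $\alpha>1$: those with $\gcd(p')>Z$.
\item[(P3)] If $s\geq d-1$ and $1<\alpha<2$: those for which $F_3(p')$ is split for $F_3$, or is divisible by $k^2$ for some $k$ with $Z<k\leq\Delta_q/Z$.
\end{itemize}

Only $o(M_q)$ points are removed. For (P1) this follows from Proposition \ref{equi}(a). For the others, fix $y$. Then $F_3(p')$ lies in an interval of length $\ll\Delta_q$. By (F1), each value is taken by at most $q^{1+o(1)}$ vectors $p'$, of which at most $q^{1+o(1)}/Z$ have $\gcd(p')>Z$. In (P3), the number of excluded values is
$$\ll1+\sum_{Z<k\leq\Delta_q/Z}\Big(\frac{\Delta_q}{k^2}+1\Big)\ll\frac{\Delta_q}Z .$$
So (P2) and (P3) remove at most $(1+\Delta_q)q^{n-2+o(1)}/Z=o(M_q)$ points. Note also that $\#\cR_q^*\la M$.

Let $\delta\leq Q^{-c_0}$ and $\rho=\delta/r$. We consider only pairs $q_1,q_2\in\cI$ with $r_{q_1},r_{q_2}\leq\delta$, so that $1\la\rho$. Put
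$$P(q_1,q_2,\delta)=\#\big\{(p_1,p_2)\in\cR^*_{q_1}\times\cR^*_{q_2}\;;\;0<\|p_1/q_1-p_2/q_2\|\leq\delta\big\}.$$
A function $E(q_1,q_2,\delta)\geq0$ is \emph{negligible} if $\sum_{q_1,q_2}\omega_{q_1}\omega_{q_2}E\ll\delta^sQ^{-c}$. Since $\sum\omega_qM_q\leq1$ and $\omega_q\la r^s$, either of the following conditions is sufficient:
$$
\text{(A)}\quad E\la M^2\delta^sQ^{-c}\ \text{ for all }q_1,q_2;\qquad\text{(B)}\quad\sum_{q_2}E\la M\rho^sQ^{-c}\ \text{ for all }q_1 .
$$

If $P\neq0$, then $\gcd(q_1,q_2)\ll q_1q_2\delta$, because this number divides the non-zero vector $q_2p_1-q_1p_2$. A coordinate of that vector therefore takes $\ll q_1q_2\delta/\gcd(q_1,q_2)$ values. Each value comes from $\ll\gcd(q_1,q_2)$ pairs of coordinates. Hence
\begin{equation}\label{slice}
\text{for each $i$, the $i$-th coordinates of $(p_1,p_2)$ take $\ll q_1q_2\delta$ values.}
\end{equation}

\subsection{A sharp bound}

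\begin{proposition}\label{sharp}
If $d-1\leq s\leq d$ and $1<\alpha<2$, then
$$P(q_1,q_2,\delta)\ll(q_1q_2)^{n-2}\Delta_{q_1}\Delta_{q_2}\delta^d+E(q_1,q_2,\delta),$$
with $E$ negligible.
\end{proposition}

\begin{proof}
Here $\beta=1$, both $\Psi$ and $1/\Delta$ are negative powers of $Q$, and $Q^2\delta=\Delta\rho$. Put $x_i=p_i/q_i$ and $\theta=q_2/q_1$.

\emph{Step 1. Gram matrices.} By (\ref{slice}) there are $\ll(q_1q_2\delta)^{n-3}$ choices of $(y_1,y_2)$. Fix one, and let $T=(N_1,B,N_2)$ be the Gram matrix of $(p_1',p_2')$ for $F_3$. Each $N_i$ lies within $O(\Delta_{q_i})$ of a number determined by $q_i$ and $y_i$. Also $\theta N_1-2B+N_2/\theta=q_1q_2F_3(x_1'-x_2')$. So $T$ lies in a translate of
$$
\cK=\{(k_1,t,k_2)\;;\;|k_i|\leq C\Delta_{q_i},\ |\theta k_1-2t+k_2/\theta|\leq\eta\},\qquad\eta=Cq_1q_2\delta^2 .
$$
With $u_i=N_i/q_i^2$ and $\xi=u_1+u_2-2B/(q_1q_2)$, we have
\begin{equation}\label{D}
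\frac D{(q_1q_2)^2}=-\frac{(u_1-u_2)^2}4+\xi\Big(\frac{u_1+u_2}2-\frac\xi4\Big).
\end{equation}
On this translate $|u_i|\asymp1$, $u_1-u_2\ll\delta$ and $\xi\ll\delta^2$. In particular $D\ll(q_1q_2\delta)^2$. If $D\neq0$, then $f^4\mid D$ gives $f^2\ll Q^2\delta$.

\emph{Step 2. $D=0$.} If $p_1',p_2'$ spanned a degenerate plane, $N_1$ would be split, which (P3) excludes. So $p_i'=e_iu$ with $u$ primitive and $1\leq e_i\leq Z$, by (P2). The vector
$$(e_1y_2-e_2y_1,\ e_1q_2-e_2q_1)\in\Z^{n-2}$$
is non-zero because $x_1\neq x_2$, and it has size $\la Q\delta$ because $\|x_1-x_2\|\ll\delta$. Together with $(p_1,q_1)$ and $e_2$, it determines $(p_2,q_2)$. So each $(p_1,q_1)$ has $\la(Q\delta)^{n-2}=(\Psi\rho)^{n-2}\la\Psi\rho^s$ such neighbours, and (B) holds.

From now on $D\neq0$, so each $T$ accounts for $\la f$ pairs, by Lemma \ref{linnik}.

\emph{Step 3. $f>Z$.} By (P3), $f>\Delta_{q_1}/Z$. With $f^2\ll\Delta\rho$ this gives $\Delta\la f\la\rho$. There are $\la\Delta$ choices of $(N_1,f)$, then $O(1)$ choices of $N_2$, and $\ll1+\eta/f^2$ choices of $B$. These $T$ contribute
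$$\la(Q^2\delta)^{n-3}(\Delta\rho+\eta)\la M^2\Delta^{-2}(\delta^{n-2}+\delta^d).$$
The second term satisfies (A), and so does the first if $s=n-2$. If $s>n-2$, the sum of the first term over $q_2$ is $\la M\Psi^{n-3}\rho^{n-2}$. This term occurs only when $\Delta\la\rho$, so (B) holds.

From now on $f\leq Z$.

\emph{Step 4. Resonant denominators.} Let $\eta_0=(Q\Delta)^{-1/2}$. If $\eta<\eta_0$, enlarge $\cK$ by replacing $\eta$ with $\eta_0$. Let $\nu(q_1,q_2)$ be the number of non-zero integer points of $Z^{11}\cK^*$. By (F3), the number of $T$ is $\la\Delta^2\eta(1+\nu)$.

Write a point counted by $\nu$ as the linear form $ht-ak_1-bk_2$. Then
$$|h|\la1/\eta,\qquad|h\theta/2-a|\la1/\Delta,\qquad|h/(2\theta)-b|\la1/\Delta .$$
It follows that $h,a,b$ are all non-zero, that $\eta\la1$, and that $|4ab-h^2|\la|h|/\Delta$. For given $h$, the divisor bound leaves $\la1+|h|/\Delta$ pairs $(a,b)$. For given $q_1,h,a$ there are $\la1+Q/(|h|\Delta)$ values of $q_2$. Hence
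$$
\sum_{q_2}\nu\la\sum_{1\leq h\la1/\eta}\Big(1+\frac h\Delta\Big)\Big(1+\frac Q{h\Delta}\Big)\la\frac1\eta+\frac1{\eta^2\Delta}+\frac Q\Delta+\frac Q{\eta\Delta^2}.
$$
For fixed $q_1$, the pairs of denominators with $\nu\neq0$ therefore contribute
$$\la M(Q\delta)^{n-3}\Big(\Psi+\frac1{Q\eta}+\eta+\frac1\Delta\Big).$$
They occur only if $Q\delta\la1$. In that case $\eta\la\eta_0+Q\delta=\eta_0+\Psi\rho$, and always $1/(Q\eta)\leq\Psi^{1/2}$. So (B) holds.

The pairs with $\nu=0$ for which $\cK$ was enlarged also have $Q\delta\la1$. They contribute $\la M\Delta\eta_0=M\Psi^{1/2}$, and (B) holds again.

\emph{Step 5. The main term.} There remain the pairs with $\nu=0$ and $\eta=Cq_1q_2\delta^2$. Cut the translate of $\cK$ into $\lceil Z\rceil^3$ congruent cells. Use coordinates proportional to $u_1,u_2,\xi$ in which this translate is a unit cube. By (\ref{D}), the function $D/(q_1q_2\delta)^2$ has bounded gradient, and its derivative in the third coordinate has size $\asymp1$. So the maxima on the cells of the logarithmic factor in Lemma \ref{linnik} have sum $\ll Z^3+Z^2\log Q\ll Z^3$.

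Fix a cell and $f\leq Z$, and write $T=f^2T_0$. Then $b(T;2d_0)\ll f\,b(T_0;2d_0f)$. Since $\nu=0$, (F3) shows that the cell, scaled by $f^{-2}$, satisfies the hypothesis of Lemma \ref{sieve} with $z=Z$ and $L\ll1/\eps$. So the sum of $f\,b(T;2d_0)$ over these $T$ is $\ll f^{3}\cdot f^{-6}Z^{-3}\vol(\cK)$.

Summing over $f$ and over the cells gives $\ll\vol(\cK)\ll\Delta_{q_1}\Delta_{q_2}q_1q_2\delta^2$. Multiplying by the number of $(y_1,y_2)$ gives the main term.
\end{proof}

\subsection{The case $s<n-1$}

\begin{proposition}\label{soft}
If $s<d$, then $P$ is negligible.
\end{proposition}

\begin{proof}
Since $\delta\leq Q^{-c_0}$, any bound $\la M^2\delta^t$ with $t>s$ satisfies (A). By (\ref{cases}), the following five cases are exhaustive.

\emph{Case $s<d-1$, $\beta=1$.} Choose the last $n-2$ coordinates of $p_1$ and $p_2$, using (\ref{slice}). Each $F_2(p_i)$ is then one of $\la\Delta$ non-zero integers. By (F1), $P\la(Q^2\delta)^{n-2}\Delta^2=M^2\delta^{d-1}$.

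\emph{Case $\beta<1$.} Write $p_i=e_iu_i$ with $u_i\in\cP_{N_i}$. Since $\Delta_{q_i}\asymp1$, there are $\la1$ choices of $e_i$ and $N_i$, and $e_i/q_i=\sqrt{m/N_i}\,(1+O(q_i^{-2}))$. If $u_1=u_2$, this gives $|e_1q_2-e_2q_1|\la N_1^{-1/2}$. By (P1) this integer is then $0$, so $p_1/q_1=p_2/q_2$, which is excluded.

Thus $u_1,u_2$ are independent. Their pairs of coordinates lie in the parallelogram $|z_1|\ll q_1/e_1$, $|e_1z_1/q_1-e_2z_2/q_2|\ll\delta$. By (F2) it contains $\la Q^{2\beta}\delta$ integer points. As in the first case, $P\la(Q^{2\beta}\delta)^{n-2}=M^2\delta^{d-1}$.

\emph{Case $s\geq d-1$, $\alpha=1$.} Choose the last $n-1$ coordinates. Since $F_1\neq0$ on $V$ and $\Delta_q\ll q$, the first coordinates have $O(1)$ values. So $P\ll(Q^2\delta)^d=M^2\delta^d$.

\emph{Case $s\geq d-1$, $1<\alpha<2$.} The main term in Proposition \ref{sharp} is $\la M^2\delta^d$.

\emph{Case $(n,s,\alpha)=(3,1,2)$.} Here $M=Q$, $\Delta=1$ and $\rho=Q^2\delta$. Step 1 above still applies, and so does the bound for parallel pairs in Step 2.

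Suppose that $p_1,p_2$ span a degenerate plane. This plane is $v^\perp$, where $v$ is a primitive isotropic vector orthogonal to $p_1$, and there are two choices of $\pm v$. By (P2) and Proposition \ref{equi}(d), the integer points of the plane have covolume $\gg Q^{2/5-O(\eps)}$. The vector $p_2$ lies in a symmetric convex region of area $\ll Q^2\delta$ containing $p_1$, and it determines $q_2$ up to $O(1)$ choices. By (F2), each $p_1$ has $\la\rho Q^{-2/5}$ such neighbours. So (B) holds.

Finally let $D\neq0$. There are $\la1$ choices of $(N_1,N_2,f)$, with $f\ll\rho^{1/2}$, and then $\ll1+Q^2\delta^2/f^2$ choices of $B$. By Lemma \ref{linnik} they contribute $\la\rho^{1/2}+M^2\delta^2$. The second term satisfies (A), and the first satisfies (B) if $\rho\geq Q^{1/10}$.

If $\rho<Q^{1/10}$, fix $q_1$ and $N_1$. There are $\ll\rho^2$ values of $D$. For each, the congruence $B^2\equiv-D\pmod{N_1}$ has $\la|D|^{1/2}\ll\rho$ solutions with $|B|\ll Q^2$. These data determine $N_2$, and hence $q_2$ up to $O(1)$ choices. The sum over $q_2$ is thus $\la\rho^{7/2}\leq MQ^{-1/2}$, and (B) holds.
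\end{proof}

\section{Diophantine approximation on a rational quadric}\label{Proofs}

\subsection{Selection of blocks}\label{select}

Assume that $\psi\leq\frac12$ and $\sum M_qr_q^s=\infty$. The terms with $r_q\leq q^{-(n+2)/s}$ have a finite sum, so we discard them, along with the zero terms. The points
$$\Big(\frac{-\log r_q}{\log q},\ \frac{\log Y_q}{2\log q}\Big)$$
then stay in a compact set. So there is a point $(\alpha,\beta)$, with $\alpha\geq1$ and $0\leq\beta\leq1$, such that the series diverges when restricted to any neighbourhood of it.

Once $\eps$ is chosen, restrict to the $\eps^2$-neighbourhood. Cut the large integers into consecutive intervals $(Q^{1-\eps^2},Q]$, and keep every $J$-th interval, in a residue class along which the series diverges. For any prescribed $L$, a large $J$ ensures that
\begin{equation}\label{apart}
q_2\geq q_1^L\quad\text{whenever $q_2$ lies in a later block than $q_1$.}
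\end{equation}
On each block put $\omega_q=t\,r_q^s$, where $t\leq1$ is maximal subject to $\sum\omega_qM_q\leq1$ on that block. The sum of $\omega_qM_q$ over all blocks is still infinite.

\subsection{Proof of Theorem \ref{T1}}

Suppose that $\sum\psi(q)^n<\infty$. We may replace $\psi(q)$ by $\max(\psi(q),q^{-2/5})$, since $n\geq3$. Lemma \ref{thick}, with $\chi\geq1$ on the unit cube, and the Borel--Cantelli lemma show that $\cS_\psi(\qq)$ is null.

Suppose that the series diverges. We may assume that $\psi\leq\frac12$, and discard the $q$ with $\psi(q)<q^{-2/5}$. Let $V$ be as in Section \ref{blocks}, and let $U$ be the intersection of $\qq$ with the concentric open ball of half the radius. Countably many such $U$ cover almost all of $\qq$. Take $\kappa>\max_V\|\nabla\q\|_1$ and $s=d$. Then $M_qr_q^d$ is a constant multiple of $\psi(q)^n$. Section \ref{select} gives blocks with $\beta=1$ and $1\leq\alpha\leq7/5$, so (\ref{cases}) holds. We take $c_0=\frac12$.

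Let $\chi\geq0$ be non-zero, smooth and supported in the unit cube. Put
$$\phi_q(x)=t\sum_{p\in\cR_q^*}\chi\Big(\frac{qx-p}{\psi(q)}\Big),\qquad m_q=t\,\theta_q\psi(q)^n\asymp\omega_qM_q .$$
On $U$, the function $\phi_q$ differs from $t\phi_q^0$ only by the terms of the $o(M_q)$ removed points. Each of these terms has integral $\ll t\,r_q^d$. So Lemma \ref{thick} gives $m_q^{-1}\int w\phi_q\,d\lambda\to\int w\,d\lambda$ for $w\in C_c^\infty(U)$.

We claim that for any finite union of blocks, with $S=\sum m_q$,
\begin{equation}\label{L2}
\int_U\Big(\sum\phi_q\Big)^2d\lambda\ll S^2+S+1 .
\end{equation}
Granting this, take disjoint finite unions of blocks with $S\geq1$, and let $g_j=S^{-1}\sum\phi_q$ for the $j$-th union. Lemma \ref{crit}(i) then finishes the proof.

To prove (\ref{L2}), fix a smooth compactly supported $w\geq\mathbf 1_U$. Suppose first that $q_2$ lies in a later block than $q_1$. Apply Lemma \ref{thick} for $q_2$ to the test function $w\phi^0_{q_1}$, whose $C^A$-norm is $q_1^{O(1)}$. By (\ref{apart}) we get $\int_U\phi_{q_1}\phi_{q_2}\,d\lambda\ll m_{q_1}m_{q_2}$. It remains to treat pairs in the same block.

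\emph{Case $\alpha>1$.} The products of a term with itself contribute $\ll\sum m_q$. Given $q_1,q_2$, let $\delta$ be the power of $2$ with $2\max r_{q_i}\leq\delta<4\max r_{q_i}$. The other products contribute
$$\ll t^2(\min r_{q_i})^dP(q_1,q_2,\delta)\ll\omega_{q_1}\omega_{q_2}\delta^{-d}P(q_1,q_2,\delta).$$
By Proposition \ref{sharp}, the sum over the block is $\ll(\sum m_q)^2+Q^{-c}\log Q$. This proves (\ref{L2}).

\emph{Case $\alpha=1$.} Write $\psi_i=\psi(q_i)$, so that $1/\psi_i\la1$. Majorize $\chi$ by a Schwartz function whose Fourier transform is supported in the unit cube, and drop the coprimality condition. Poisson summation and (\ref{decay}) give
$$
\int_U\phi^0_{q_1}\phi^0_{q_2}\,d\lambda\ll(\psi_1\psi_2)^n\sum_{\|k_i\|\leq1/\psi_i}\frac1{1+\|q_1k_1-q_2k_2\|}.
$$
There are $\la1$ terms. So the term $k_1=k_2=0$ and the terms with $\|q_1k_1-q_2k_2\|\geq Q^{1/2}$ contribute $\ll(\psi_1\psi_2)^n$.

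In any other term, $q_1k_1\wedge k_2=(q_1k_1-q_2k_2)\wedge k_2$ has norm less than $q_1$, so it vanishes. Hence $k_1=bk$ and $k_2=ak$, with $a,b\geq1$ coprime and $0<\|k\|\leq(ab\psi_1\psi_2)^{-1/2}$. In particular $\psi_1\psi_2\leq1/(ab)$. Put $j=bq_1-aq_2$. After summing over $k$, the contribution of $(a,b)$ is
$$
\ll\frac{(\psi_1\psi_2)^{n/2}}{(ab)^{n/2}}\ \text{ if }j=0,\qquad\ll\frac{(\psi_1\psi_2)^{(n+1)/2}}{(ab)^{(n-1)/2}|j|}\leq\frac{(\psi_1\psi_2)^{n/2+1/4}}{(ab)^{5/4}|j|}\ \text{ if }j\neq0 .
$$
Let $S_0=\sum_{q\in\cI}\psi(q)^n$, and sum over $q_1,q_2$ with $a,b$ fixed. The first expression gives at most $(ab)^{-3/2}S_0$, by the Cauchy--Schwarz inequality. The second gives $\ll(ab)^{-5/4}S_0^{1+1/(2n)}$, by Young's inequality for $\ell^\mu\times\ell^\mu$ with $\mu=4n/(2n+1)<2$. Both bounds are summable over $a$ and $b$. So the block contributes $\ll t^2(S_0+S_0^2)\ll tS_0$, since $t\leq1$ and $tS_0\ll1$. This proves (\ref{L2}).\qed

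\subsection{Proof of Theorem \ref{T2}}

Suppose that $\psi(q)>\frac12$ infinitely often. Then Theorem \ref{T1} gives the conclusion of (2). Also $\Sigma_s(\kappa)=\infty$, because $\mathcal N(q,\kappa q/2)\geq q^{d-o(1)}$ by Lemma \ref{window}. So we may assume $\psi\leq\frac12$.

\emph{Convergence.} Let $K$ be a compact subset of $\qq\cap\{\|\nabla\q\|_1<\kappa\}$. For large $q$, every reduced $p/q$ within $r_q$ of $K$ has $p\in\cR_q$. By Proposition \ref{equi}(a) and (b), there is $N_0$ such that the number of these $p$ lying in sets $e\cP_N$ with $N\geq N_0$ is $\ll\mathcal N(q,\kappa q\psi(q))$. The Hausdorff--Cantelli lemma applies to them. For the remaining $p$, the point $\hat p$ lies in a fixed finite set. So they add only finitely many points to the lim-sup set.

\emph{Divergence.} By Proposition \ref{equi}(a), $\sum M_qr_q^s=\infty$. Let $(\alpha,\beta)$ be as in Section \ref{select}. By Lemma \ref{window}, divergence forces
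\begin{equation}\label{dens}
1+\beta(n-2)+\max(2-\alpha,0)\geq s\alpha .
\end{equation}
If $\beta<1$, that lemma gives $\Delta_q\asymp1$, and hence $\alpha=2$. Then (\ref{dens}) gives $s<d/2\leq d-1$. If $\alpha\geq2$ and $s\geq d-1$, then (\ref{dens}) gives $(n,s,\alpha)=(3,1,2)$. So (\ref{cases}) holds.

We also have $\beta>0$. Otherwise each selected $q\leq Q$ solves $mq^2-Ne^2=k$ with $N\leq Q^\eps$ and $|k|<\Delta_0$. Here $k\neq0$, since $\gcd(e,q)=1$. By (F1) there are $Q^{O(\eps)}$ such $q$. Each has $M_qr_q^s\leq q^{O(\eps)-2s}$, so the series would converge.

After shrinking $U$, we may assume that it is obtained from a ball $V$ as in the proof of Theorem \ref{T1}, with $\|\nabla\q\|_1>\kappa$ on $V$. Apply (\ref{eqq}) to bump functions. This gives $c_0>0$, independent of $\eps$, such that
\begin{equation}\label{ball}
\#\{p\in\cR_q^*\;;\;\|p/q-x\|\leq\delta\}\ll M_q\delta^d\qquad\text{for }x\in V,\ \delta\geq q^{-2c_0}.
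\end{equation}
Now choose $\eps$ and the blocks.

Let $p\in\cR_q^*$ with $q$ large, so that $|\q(p/q)-1|\leq\kappa r_q$. Move from $p/q$ along the vector of signs of $\pm\nabla\q$. We reach $\qq$ within distance $(1-c)r_q$, because $\|\nabla\q\|_1>\kappa$ on the compact set $V$. So there is a continuous probability density $b_{p,q}\ll r_q^{-d}$ on $\qq$, supported in the cube $\|x-p/q\|\leq r_q$. Put
$$\phi_q=\omega_q\sum_{p\in\cR_q^*}b_{p,q},\qquad m_q=\omega_qM_q .$$
By (\ref{eqq}), and since only $o(M_q)$ points were removed, $m_q^{-1}\int w\phi_q\,d\lambda\to\int w\,d\lambda$ for $w\in C_c^\infty(U)$.

Consider a finite union of blocks, and put $S=\sum m_q$. Since $s<d$,
$$
I_s\Big(\sum\phi_q\Big)\ll\sum_{q_1,q_2}\omega_{q_1}\omega_{q_2}\sum_{p_1,p_2}\max\big(\|p_1/q_1-p_2/q_2\|,r_{q_1},r_{q_2}\big)^{-s}.
$$
We split this sum into three parts.
\begin{itemize}
\item The terms with $p_1/q_1=p_2/q_2$ contribute $\ll\sum\omega_q^2r_q^{-s}M_q\leq S$.
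\item Consider the other terms in a single block for which the maximum is at most $\frac12Q^{-c_0}$. A dyadic decomposition and Proposition \ref{soft} bound them by $O(Q^{-c}\log Q)$. The sum over all blocks is $O(1)$.
\item In every remaining term, say with $q_1\leq q_2$, the maximum is at least $q_2^{-2c_0}$. For different blocks this follows from (\ref{apart}). A dyadic decomposition and (\ref{ball}) bound these terms by $O(S^2)$.
\end{itemize}
Thus $I_s(\sum\phi_q)\ll S^2+S+1$. Define $g_j$ as in the proof of Theorem \ref{T1}. Lemma \ref{crit}(ii) gives $\hh^s(\cS_\psi(\qq)\cap U)=\infty$.\qed

\subsection{Proof of Corollary \ref{C}}

Under the hypothesis of (1), for every $\kappa$ we have $\mathcal N(q,\kappa q\psi(q))=\mathcal N(q,0)$ for large $q$. Apply Theorem \ref{T2} with $\kappa$ arbitrarily large in the case of convergence, and with $\kappa$ small in the case of divergence.

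In (2) we may assume $\psi\leq\frac12$. Otherwise $\cS_\psi(\qq)$ has full measure and $\Sigma_t^*=\infty$ for $t\leq d$. Fix $\kappa$. For large $q$, either $\Delta_q<1$ or $\Delta_q\geq\Delta_0$, and $\cR_q\neq\emptyset$ exactly when $q\in\mathcal D$. For these $q$, Lemma \ref{window} gives
$$\mathcal N(q,\kappa q\psi(q))\asymp M_q=q^{n-2+o(1)}\big(1+q\psi(q)\big).$$
Since $r_q\leq1/q$, the factor $q^{o(1)}$ does not affect the exponent of convergence. This gives the dimension formula. For $n\geq5$ that factor is $\asymp1$, by Proposition \ref{equi}(a) and (c) and the convergence of $\sum e^{2-n}$. This gives the last statement.\qed

\end{document}
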